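\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\on}{\operatorname}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\len}{\mathsf{l}}
\newcommand{\ti}{\tilde}
\newcommand{\qu}{/\!\!/}
\newcommand{\mat}[4]{(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the Verlinde formulas for $\SO(3)$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

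\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krepski and Meinrenken on the quantization of moduli spaces of flat $\SO(3)$-bundles with prescribed boundary holonomies. Their fixed point calculation is replaced by an isomorphism of vector bundles and some arithmetic in the fusion ring.
\end{abstract}

\section{Introduction}
Let $\Sigma$ be a compact oriented surface of genus $h$, with boundary circles labeled by conjugacy classes $\Co_1,\ldots,\Co_s$ of $\SO(3)$. The flat $\SO(3)$-bundles over $\Sigma$ with these boundary holonomies form a possibly singular symplectic space. Given a pre-quantum line bundle, each of its components has a Riemann-Roch number, called its \emph{quantization}.

For closed surfaces, formulas of Verlinde type in this setting go back to Pantev \cite{pa} and Beauville \cite{be}. Fuchs and Schweigert \cite{fs} conjectured such formulas for general non-simply connected groups, allowing boundary components. Krepski and Meinrenken \cite{km} proved the symplectic version of the conjecture for $\SO(3)$, and Meinrenken \cite{me:ver} later treated all compact simple groups when there is at most one boundary circle. Both papers proceed by localization. The main theorem of \cite{km} concerns the quasi-Hamiltonian $\SU(2)$-space
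\[ M_r=(\D_*\times\cdots\times\D_*)/\Gamma_r, \]
where each of the $r$ factors is the class of traceless matrices and $\Gamma_r$ is the group of even sign changes. It determines the levels $k$ at which $M_r$ is pre-quantizable, and computes its quantizations in the fusion ring $R_k(\SU(2))$. The proof finds all fixed point components of $M_r$, together with their volumes, normal bundles, $\on{Spin}_c$-line bundles and phase factors. A separate integration of the 2-form gives the obstruction to pre-quantization.

In this article we prove the same theorem (Theorem \ref{th:main}) without any of these calculations. Each deck transformation $\gamma\in\Gamma_r$ has a `trace' in the fusion ring, and the traces determine the quantizations. They are found in three steps.
\begin{enumerate}
\item A point of $\D_*$ is an invertible operator on $\C^2$, and $\gamma\neq\varepsilon$ reverses the sign of one of these operators. Hence the character of $\C^2$ annihilates the trace of $\gamma$, which determines the trace up to an integer factor.
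\item For $r=2$ the symplectic quotient is a point, so this factor is $\pm1$. Braiding and multiplicativity give the traces for all $r$, up to sign.
\item The quantization of $M_3$ has integer coefficients. This excludes the levels $k\equiv 2\bmod 4$ for $r\ge3$, and it also fixes the signs.
\end{enumerate}
The first two steps also apply to a handle, and we obtain the Fuchs-Schweigert formula in every genus (Theorem \ref{th:fs}).

As in \cite{km}, the general theory of quantization of group-valued moment maps \cite{me:su,me:twi} is taken as known; Section \ref{subsec:quasi} states what we use. It includes `quantization commutes with reduction', whose published proof does rely on localization. In \cite{km} that principle serves to pass from $M_r$ to the moduli space. We use it in the proof of the main theorem as well, but only for a quotient consisting of one point. No result of \cite{km} is assumed.

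Several ingredients have earlier sources. Recovering Verlinde numbers from traces of a finite group is the approach of \cite{be,fs}; see also Andersen-Masbaum \cite{am}. The isomorphism behind step (1) is an equivariant form of the familiar one given by Clifford multiplication over $\R P(2)$, cf.\ \cite{abs}. The few lines establishing the existence of pre-quantizations (Proposition \ref{prop:exist}) follow \cite{km}.

\section{Preliminaries}
We keep the notation of \cite{km}. Throughout, $G=\SU(2)$, with diagonal maximal torus $T$ and center $Z=\{e,c\}$, which we identify with $\{\pm1\}$. The Lie algebra carries the basic inner product, and $\rho$ is the fundamental weight, so that $\exp\rho=c$. The matrices
\[ t_*=\mat{i}{0}{0}{-i},\qquad u_*=\mat{0}{1}{-1}{0} \]
anti-commute. They lie in the conjugacy class $\D_*=G.\exp(\rho/2)\cong S^2$ of traceless elements, on which $c$ acts as the antipodal map. The level $k$ is a positive integer.

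\subsection{The fusion ring}
The fusion ring $R_k(G)$ is a quotient of the representation ring $R(G)$. It has a $\Z$-basis $\tau_0,\ldots,\tau_k$, where $\tau_m$ is the class of $S^m(\C^2)$, and
\begin{equation}\label{eq:fusion}
\tau_m\tau_{m'}=\tau_{|m-m'|}+\tau_{|m-m'|+2}+\cdots+\tau_{\min(m+m',\,2k-m-m')}.
\end{equation}
Let $\tau^G$ denote the coefficient of $\tau_0$ in $\tau$. By \eqref{eq:fusion}, the coefficient of $\tau_m$ in $\tau$ is $(\tau\tau_m)^G$. For even $k$ put
\[ \tau_*=\tau_{k/2},\qquad \chi=\tau_0-\tau_2+\tau_4-\cdots+(-1)^{k/2}\tau_k. \]

\begin{lemma}\label{lem:ring}
Let $k$ be even.
\begin{enumerate}
\item[(i)] The annihilator of $\tau_1$ in $R_k(G)$ is $\Z\chi$.
\item[(ii)] We have $\chi\tau_m=(-1)^{m/2}\chi$ for even $m$, and $\chi\tau_m=0$ for odd $m$. In particular $\chi^2=(\tfrac k2+1)\chi$.
\item[(iii)] If $k/2$ is even then $(\tau_*^3)^G=1$. If $k/2$ is odd then $(\tau_1\tau_*^3)^G=2$.
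\end{enumerate}
\end{lemma}
\begin{proof}
We have $\tau_1\tau_m=\tau_{m-1}+\tau_{m+1}$, with $\tau_{-1}=\tau_{k+1}=0$. Thus $\tau_1$ annihilates $\sum a_m\tau_m$ exactly if $a_{m-1}+a_{m+1}=0$ for $0\le m\le k$, where $a_{-1}=a_{k+1}=0$. This is (i). It implies $\chi\tau_{m+1}=-\chi\tau_{m-1}$, and (ii) follows by induction. For (iii), pair $\tau_*^2=\tau_0+\tau_2+\cdots+\tau_k$ with $\tau_*$, respectively with $\tau_1\tau_*=\tau_{k/2-1}+\tau_{k/2+1}$.
\end{proof}

\subsection{Quasi-Hamiltonian $G$-spaces}\label{subsec:quasi}
We refer to \cite{amm} for quasi-Hamiltonian $G$-spaces $(M,\omega,\Phi)$; ours are compact and connected. Products are always fusion products, with moment map $\Phi_1\Phi_2$. By \cite[Theorem 6.2]{amm}, the \emph{braiding}
\begin{equation}\label{eq:braid}
M\times M'\to M'\times M,\qquad (x,x')\mapsto(\Phi(x).x',\,x)
\end{equation}
is an isomorphism of quasi-Hamiltonian spaces.

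The Cartan 3-form $\eta$ represents a generator $[\eta]$ of $H^3(G;\Z)$. A \emph{level $k$ pre-quantization} is a lift $\alpha\in H^3(\Phi;\Z)$ of the relative class $k[(\omega,\eta)]\in H^3(\Phi;\R)$. Pre-quantizations pull back under finite coverings, and they have the following properties (see \cite{kr,me:su}, or the summary in \cite[Section 3.2]{me:ver}).
\begin{enumerate}
\item[(P1)] The level $k$ pre-quantizations, if there are any, form a torsor under the torsion subgroup of $H^2(M;\Z)$. For finite $\pi_1(M)$ this is the group $\on{Hom}(\pi_1(M),\on{U}(1))$ of flat line bundles.
\item[(P2)] A product is pre-quantizable at level $k$ if and only if both factors are. Pre-quantizations $\alpha,\alpha'$ of the factors determine one of the product, denoted $\alpha\times\alpha'$, compatibly with twisting by flat line bundles.
\item[(P3)] The conjugacy classes pre-quantizable at level $k$ are the $G.\exp(\frac mk\rho)$, $m=0,\ldots,k$.
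\item[(P4)] Suppose $H^2(M;\R)=0$. Then $M$ is pre-quantizable at level $k$ if and only if $k\Phi^*[\eta]=0$ in $H^3(M;\Z)$. Moreover, the canonical twisted $\on{Spin}_c$-structure of $M$ defines a level $4$ pre-quantization $\beta$. For $k\in4\N$ one calls $\frac k4\beta$ the \emph{distinguished} pre-quantization. Being canonical, it is preserved by all automorphisms of $(M,\omega,\Phi)$.
\end{enumerate}

Together with the twisted $\on{Spin}_c$-structure, $\alpha$ defines a Morita morphism from the Clifford bundle of $M$ to the Dixmier-Douady bundle $\mathcal A^{k+2}$ over $G$. This gives an $R(G)$-linear map
\[ \Phi_*\colon K_0^G(M,\C\mathrm{l}(TM))\to K_0^G(G,\mathcal A^{k+2})\cong R_k(G), \]
the last isomorphism being that of Freed-Hopkins-Teleman \cite{fht}. The \emph{quantization} is $\Q(M,\alpha)=\Phi_*[M]$, where $[M]$ is the class of the de Rham-Dirac operator. We omit $\alpha$ if it is unique. We use three theorems from \cite{me:su,me:twi}.
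\begin{enumerate}
\item[(Q1)] $\Q(M\times M',\alpha\times\alpha')=\Q(M,\alpha)\,\Q(M',\alpha')$.
\item[(Q2)] $\Q(G.\exp(\frac mk\rho))=\tau_m$.
\item[(Q3)] Near $\Phi^{-1}(e)$, the class $\alpha$ defines a $G$-equivariant pre-quantum line bundle $L$, and twisting $\alpha$ by a flat line bundle tensors $L$ with that bundle. The number $\Q(M,\alpha)^G$ is the Riemann-Roch number of $M\qu G=\Phi^{-1}(e)/G$ with coefficients in the quotient of $L$ \cite[Theorem 10.1]{me:su}. In particular, if $\Phi^{-1}(e)$ is a single orbit $G.x$, then
\begin{equation}\label{eq:point}
\Q(M,\alpha)^G=\dim\,(L_x)^{G_x}.
\end{equation}
\end{enumerate}
In the situation of \eqref{eq:point}, the value $e$ is quasi-regular in the sense of \cite[Section 2.1]{ms}. No desingularization is involved, and the right hand side is the Riemann-Roch number of an orbifold point; compare \cite[Section 4.3]{par}.

It will be convenient to allow coefficients in a $G$-equivariant vector bundle $E\to M$, as in \cite[Section 2.1]{lo}. Put $\Q(M,\alpha;E)=\Phi_*([E]\cap[M])$, where $[E]\cap[M]$ is the class of the de Rham-Dirac operator on $E$-valued forms. This is an $R(G)$-linear function of $[E]\in K^0_G(M)$. For a flat line bundle $E$, it is the quantization for the corresponding twist of $\alpha$, since that twist tensors the Morita morphism with $E$. If $\pi\colon M'\to M$ is a finite covering, then
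\begin{equation}\label{eq:cover}
\Q(M',\pi^*\alpha;E')=\Q(M,\alpha;\pi_*E')
\end{equation}
for all equivariant vector bundles $E'\to M'$. Indeed, the Morita morphism for $M'$ is pulled back from $M$, and the $E'$-valued forms on $M'$ are the $\pi_*E'$-valued forms on $M$, with the same operator.

\subsection{The moduli space example}\label{subsec:example}
Let $\D_1,\ldots,\D_s\subset G$ be conjugacy classes, and let $\mathbf D(G)=G\times G$ be the double, with moment map $(a,b)\mapsto aba^{-1}b^{-1}$. Consider
\begin{equation}\label{eq:M}
M=\big(\D_1\times\cdots\times\D_s\times\mathbf D(G)^h\big)/\Gamma .
\end{equation}
Here $\Gamma\subset Z^{s+2h}$ is defined by the conditions $\gamma_1\cdots\gamma_s=e$, and $\gamma_j=e$ for those $j\le s$ with $\D_j\ne\D_*$. It acts freely, by automorphisms. We write $\varepsilon$ for its unit. The interest of \eqref{eq:M} is that the components of the $\SO(3)$ moduli spaces are of the form $M\qu G$ \cite[Section 2.3]{km}.

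If $h=0$ and there are $r$ classes, all equal to $\D_*$, we write $M_r=\D_*^r/\Gamma_r$ for \eqref{eq:M}. For $\gamma\in\Gamma_r$, let $\len(\gamma)$ be the (even) number of entries equal to $c$. In general, we may use \eqref{eq:braid} to arrange that $\D_j=\D_*$ exactly for $j\le r$, and then
\begin{equation}\label{eq:factors}
M=M_r\times\D_{r+1}\times\cdots\times\D_s\times\mathbf D(\SO(3))^h,
\end{equation}
where $\mathbf D(\SO(3))=\mathbf D(G)/Z^2$.

\section{Quantization of the moduli space}
We now quantize $M_r$ for $r\ge2$. The other factors of \eqref{eq:factors} will be added in Section \ref{sec:fs}.

\subsection{Pre-quantization}
\begin{prop}\label{prop:exist}
The space $M_r$ is not pre-quantizable at odd levels. It has a distinguished pre-quantization at each level $k\in4\N$, and $M_2$ is pre-quantizable at all even levels.
\end{prop}
\begin{proof}
For the first claim, pull back to $\D_*^r$ and use (P2), (P3). Each of the standard generators of $H^2(\D_*^r;\R)$ changes sign under some element of $\Gamma_r$. Hence $H^2(M_r;\R)=0$, and (P4) applies. Finally, the double cover $S^2\times S^2$ of $M_2$ has no cohomology in degree $3$, so $2H^3(M_2;\Z)=0$ by the transfer.
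\end{proof}

\subsection{Traces of deck transformations}
Let $N$ be a simply connected quasi-Hamiltonian $G$-space, and let $\Gamma$ be a finite product of copies of $\Z_2$, acting freely on $N$ by automorphisms. Suppose $\alpha$ is a level $k$ pre-quantization of $M=N/\Gamma$. Each character $\psi\in\widehat\Gamma=\on{Hom}(\Gamma,\{\pm1\})$ defines a $G$-equivariant flat line bundle $L_\psi=N\times_\Gamma\C_\psi$. By (P1), the twists $\alpha_\psi$ of $\alpha$ by these bundles are exactly the level $k$ pre-quantizations of $M$.

\begin{defn}
The \emph{trace} of $\gamma\in\Gamma$ is
\[ \tr_\alpha(\gamma)=\sum_{\psi\in\widehat\Gamma}\psi(\gamma)\,\Q(M,\alpha_\psi)\ \in R_k(G). \]
\end{defn}
Clearly $\tr_{\alpha_\psi}(\gamma)=\psi(\gamma)\tr_\alpha(\gamma)$, and by Fourier inversion
\begin{equation}\label{eq:fourier}
\Q(M,\alpha_\psi)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\psi(\gamma)\tr_\alpha(\gamma).
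\end{equation}

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item[(i)] If $\Gamma'\subset\Gamma$ is a subgroup and $\alpha'$ is the pull-back of $\alpha$ to $N/\Gamma'$, then $\tr_{\alpha'}=\tr_\alpha$ on $\Gamma'$. In particular, $\tr_\alpha(\varepsilon)=\Q(N)$.
\item[(ii)] Every pre-quantization of a product $N/\Gamma\times N'/\Gamma'$ of two such quotients has the form $\alpha\times\alpha'$, and $\tr_{\alpha\times\alpha'}(\gamma,\gamma')=\tr_\alpha(\gamma)\tr_{\alpha'}(\gamma')$.
\item[(iii)] If $\sigma$ is an automorphism of $N$ normalizing $\Gamma$, then $\tr_{\sigma^*\alpha}(\gamma)=\tr_\alpha(\sigma\gamma\sigma^{-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the direct image of $L_{\psi'}$ under $N/\Gamma'\to M$ is the sum of the $L_\psi$ over all extensions $\psi$ of $\psi'$; apply \eqref{eq:cover}. Part (ii) follows from (P1), (P2) and (Q1). For (iii), use that isomorphic pre-quantized spaces have the same quantization, and that $\sigma^*L_\psi$ is the bundle for the character $\gamma\mapsto\psi(\sigma\gamma\sigma^{-1})$.
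\end{proof}

The next lemma is the key observation.

\begin{lemma}\label{lem:key}
Let $k$ be even and $\lambda\in\widehat\Gamma$. Suppose there is a $G$-equivariant map $f\colon N\to G$ with $f(\gamma.y)=\lambda(\gamma)f(y)$ for all $\gamma\in\Gamma$, $y\in N$. Then $\tr_\alpha(\gamma)\in\Z\chi$ whenever $\lambda(\gamma)=-1$.
\end{lemma}
\begin{proof}
The bundle automorphism $(y,v)\mapsto(y,f(y)v)$ of $N\times\C^2$ commutes with the diagonal $G$-action. It descends to $G$-equivariant isomorphisms
\[ \C^2\otimes L_\psi\cong\C^2\otimes L_{\lambda\psi}. \]
Hence $\tau_1\Q(M,\alpha_\psi)=\tau_1\Q(M,\alpha_{\lambda\psi})$. Multiplying by $\psi(\gamma)$ and summing over $\psi$, we get $\tau_1\tr_\alpha(\gamma)=\lambda(\gamma)\,\tau_1\tr_\alpha(\gamma)$. Now use Lemma \ref{lem:ring}(i).
\end{proof}

Since $\chi^G=1$, it remains in such cases to find the integer $\tr_\alpha(\gamma)^G$.

\begin{lemma}\label{lem:orbit}
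Suppose that the fiber over $e$ of the moment map of $N$ is a single orbit $G.y$, and that $\Q(N)^G=1$. Let $x\in M$ be the image of $y$. Then $\gamma\mapsto\tr_\alpha(\gamma)^G$ is a character of $\Gamma$. Its value at $\gamma$ is the scalar by which any $g\in G$ with $g.y=\gamma.y$ acts on $L_x$.
\end{lemma}
\begin{proof}
The equation $g.y=\kappa(g).y$ defines a homomorphism $\kappa\colon G_x\to\Gamma$ with kernel $G_y$. It is onto, since $\Gamma$ preserves $G.y$. By \eqref{eq:point} for $N$, the group $G_y$ acts trivially on $L_x$. So $G_x$ acts on $L_x$ by $\varphi\circ\kappa$ for some $\varphi\in\widehat\Gamma$, and on $(L\otimes L_\psi)_x$ by $(\varphi\psi)\circ\kappa$. By \eqref{eq:point} for $M$ we have $\Q(M,\alpha_\psi)^G=\delta_{\psi,\varphi}$, hence $\tr_\alpha(\gamma)^G=\varphi(\gamma)$.
\end{proof}

\subsection{The traces for $M_r$}
Let $k$ be even, so that $\Q(\D_*)=\tau_*$. In \cite{km}, the two pre-quantizations of $M_2$ are told apart by means of the torus $F=(Tu_*\times Tu_*)/\Gamma_2$. This torus is connected and pointwise fixed by $t_*$, so $t_*$ acts on the pre-quantum line bundle over $F$ by a single scalar $\nu$. The scalar may be read off on $L_x$, for any $x\in F\cap\Phi^{-1}(e)$.

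\begin{prop}\label{prop:two}
For a pre-quantization $\alpha$ of $M_2$ we have $\nu=\pm1$ and $\tr_\alpha(c,c)=\nu\chi$. The two pre-quantizations give opposite signs.
\end{prop}
\begin{proof}
Lemma \ref{lem:key}, with $f(g_1,g_2)=g_1$, shows that $\tr_\alpha(c,c)\in\Z\chi$. The set $\{g_1g_2=e\}\subset\D_*^2$ is the orbit of $y=(u_*,u_*^{-1})$, whose image lies in $F$. Since $(\tau_*^2)^G=1$ and $t_*.y=(c,c).y$, Lemma \ref{lem:orbit} gives $\tr_\alpha(c,c)^G=\nu=\pm1$. Twisting by the non-trivial character reverses the sign of this trace.
\end{proof}

Applying \eqref{eq:braid} to two adjacent factors gives automorphisms of $\D_*^r$,
\[ \sigma_i\colon(\ldots,g_i,g_{i+1},\ldots)\mapsto(\ldots,g_ig_{i+1}g_i^{-1},g_i,\ldots). \]
Conjugation by $\sigma_i$ interchanges the entries $i$ and $i+1$ of $\gamma\in\Gamma_r$.

\begin{prop}\label{prop:traces}
Let $\alpha$ be a level $k$ pre-quantization of $M_r$. For all $\gamma\in\Gamma_r$,
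\begin{equation}\label{eq:pm}
\tr_\alpha(\gamma)=\pm\,\chi^{\len(\gamma)/2}\,\tau_*^{r-\len(\gamma)}.
\end{equation}
If $k\in4\N$ and $\alpha$ is the distinguished pre-quantization, then the sign is $\nu^{\len(\gamma)/2}$, with $\nu\in\{\pm1\}$ independent of $\gamma$.
\end{prop}
\begin{proof}
Let $q=\lfloor r/2\rfloor$, and pull $\alpha$ back to the covering
\[ \D_*^r/(\Gamma_2)^q=(M_2)^q\times\D_*^{r-2q}. \]
By Lemma \ref{lem:formal}(ii) the result is a product; let $\nu_1,\ldots,\nu_q$ be the signs of the $M_2$-factors. Suppose $\gamma\in(\Gamma_2)^q$ is non-trivial exactly in the factors indexed by $I\subset\{1,\ldots,q\}$. Then Lemma \ref{lem:formal}(i),(ii) and Proposition \ref{prop:two} give
\begin{equation}\label{eq:I}
\tr_\alpha(\gamma)=\Big(\prod_{i\in I}\nu_i\Big)\chi^{|I|}\,\tau_*^{r-2|I|}.
\end{equation}
Any element of $\Gamma_r$ is conjugate to such a $\gamma$ under a product $\sigma$ of the $\sigma_i$. So \eqref{eq:pm} follows from Lemma \ref{lem:formal}(iii), applying \eqref{eq:I} to $\sigma^*\alpha$.

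If $\alpha$ is distinguished, then $\sigma^*\alpha=\alpha$, so $\tr_\alpha(\gamma)$ depends only on $\len(\gamma)$. Since $\chi\tau_*^{r-2}\ne0$ for $k\in4\N$, the cases $|I|=1$ of \eqref{eq:I} show that all $\nu_i$ are equal.
\end{proof}

\begin{prop}\label{prop:sign}
Let $r\ge3$. If $M_r$ is pre-quantizable at level $k$, then $k\in4\N$. For the distinguished pre-quantization, $\nu=(-1)^{k/4}$.
\end{prop}
\begin{proof}
A pre-quantization $\alpha$ of $M_r$ pulls back to the covering $M_3\times\D_*^{r-3}$, and so determines a pre-quantization $\alpha'$ of $M_3$. The three non-trivial elements of $\Gamma_3$ have $\len(\gamma)=2$. By \eqref{eq:pm} their traces are $\nu_\gamma\chi\tau_*$ with signs $\nu_\gamma$, and \eqref{eq:fourier} becomes
\begin{equation}\label{eq:three}
4\,\Q(M_3,\alpha')=\tau_*^3+\Big(\sum_{\gamma\ne\varepsilon}\nu_\gamma\Big)\chi\tau_*.
\end{equation}
All coefficients on the left are divisible by $4$. If $k/2$ were odd, the coefficient of $\tau_1$ on the right would be $2$, by Lemma \ref{lem:ring}(ii),(iii). Hence $k\in4\N$.

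Now let $\alpha$ be distinguished. For $\gamma\in\Gamma_3\setminus\{\varepsilon\}$, Lemma \ref{lem:formal}(i),(ii) gives $\tr_\alpha(\gamma,e,\ldots,e)=\nu_\gamma\chi\tau_*^{r-2}$, so $\nu_\gamma=\nu$. The coefficient of $\tau_0$ on the right of \eqref{eq:three} is then $1+3\nu(-1)^{k/4}$. It is divisible by $4$ only if $\nu=(-1)^{k/4}$.
\end{proof}

\subsection{Quantization of $M_r$}
We arrive at the main theorem of \cite{km}.

\begin{thm}[Krepski-Meinrenken]\label{th:main}
Let $M_r=\D_*^r/\Gamma_r$ with $r\ge2$.
\begin{enumerate}
\item For $r\ge3$, level $k$ pre-quantizations of $M_r$ exist exactly when $k\in4\N$. They are the twists of the distinguished one by the characters $\psi\in\on{Hom}(\Gamma_r,\on{U}(1))$, and their quantizations are
\[ \Q_\psi(M_r)=2^{1-r}\Big(\tau_{k/2}^{\,r}+\chi\sum_{\gamma\ne\varepsilon}\psi(\gamma)\,(\tfrac k2+1)^{\frac{\len(\gamma)}2-1}(-1)^{\frac k4(r-\frac{\len(\gamma)}2)}\Big). \]
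\item For $r=2$, they exist exactly when $k\in2\N$. There are then two of them, labeled by the sign with which $t_*$ acts on the pre-quantum line bundle over $F$, and
\[ \Q_\pm(M_2)=\tfrac12\big(\tau_{k/2}^{\,2}\pm\chi\big). \]
\end{enumerate}
\end{thm}
\begin{proof}
The statements on existence and labeling are (P1) and Propositions \ref{prop:exist}, \ref{prop:two}, \ref{prop:sign}. For the formulas we use \eqref{eq:fourier}, with $|\Gamma_r|=2^{r-1}$ and $\tr_\alpha(\varepsilon)=\tau_*^r$. If $r=2$, the remaining trace is $\pm\chi$. If $r\ge3$, $\alpha$ is distinguished and $\len(\gamma)=2p>0$, then Propositions \ref{prop:traces}, \ref{prop:sign} and Lemma \ref{lem:ring}(ii) give
\[ \tr_\alpha(\gamma)=(-1)^{\frac k4p}\,\chi^p\,\tau_*^{r-2p}=(-1)^{\frac k4(r-p)}\,(\tfrac k2+1)^{p-1}\chi.\qedhere \]
\end{proof}

\section{The Fuchs-Schweigert formula}\label{sec:fs}
To treat the general space \eqref{eq:M}, we need two more facts from \cite{me:su}: the space $\mathbf D(\SO(3))$ is pre-quantizable exactly at even levels, and $\Q(\mathbf D(G))=\sum_{m=0}^k\tau_m^2$. By \eqref{eq:factors}, (P2), (P3) and Theorem \ref{th:main}, it follows that $M$ is pre-quantizable at level $k$ if and only if
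\begin{enumerate}
\item[(i)] $\D_j=G.\exp(\frac{m_j}k\rho)$ with $m_j\in\{0,\ldots,k\}$ for all $j$,
\item[(ii)] $k$ is even in case $h\ge1$, and
\item[(iii)] $k\in4\N$ in case $r\ge3$.
\end{enumerate}
The quantization of $\mathbf D(\SO(3))$ was found by localization in \cite[Section 11.4]{me:su}. It also follows from our lemmas.

\begin{prop}\label{prop:double}
For each pre-quantization $\alpha$ of $\mathbf D(\SO(3))$ there is a character $\varphi$ of $Z^2$ such that $\tr_\alpha(\gamma)=(-1)^{k/2}\varphi(\gamma)\chi$ for all $\gamma\ne\varepsilon$.
\end{prop}
\begin{proof}
Lemma \ref{lem:key}, with $f(a,b)=a$ or $f(a,b)=b$, shows that $\tr_\alpha(\gamma)\in\Z\chi$. Let $N=\mathbf D(G)\times\{c\}$. Its fiber over $e$ consists of the anti-commuting pairs $(a,b)$. In such a pair $a$ is traceless, hence conjugate to $t_*$; and if $a=t_*$, then $b$ lies in the $T$-orbit $Tu_*$. So the fiber is a single orbit. Furthermore $\Q(\{c\})=\tau_k$, and $\Q(N)^G=\sum_m(\tau_m\tau_{k-m})^G=1$. By Lemmas \ref{lem:formal}(ii) and \ref{lem:orbit}, $\varphi(\gamma)=(\tr_\alpha(\gamma)\tau_k)^G$ is a character. The claim follows since $(\chi\tau_k)^G=(-1)^{k/2}$.
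\end{proof}

Recall the symmetric orthogonal $S$-matrix, and the basis of orthogonal idempotents of $R_k(G)\otimes\C$:
\[ S_{m,l}=(\tfrac k2+1)^{-\frac12}\sin\tfrac{\pi(m+1)(l+1)}{k+2},\qquad \ti\tau_l=\sum_mS_{0,l}S_{m,l}\,\tau_m. \]
Inverting the definition of $\ti\tau_l$, squaring and summing over $m$, and setting $l=k/2$ (for even $k$) give, respectively,
\begin{equation}\label{eq:S}
\tau_m=\sum_l\frac{S_{m,l}}{S_{0,l}}\,\ti\tau_l,\qquad
\Q(\mathbf D(G))=\sum_l\frac{\ti\tau_l}{S_{0,l}^2},\qquad
\chi=\frac{\ti\tau_{k/2}}{S_{0,k/2}^2}.
\end{equation}
As in \cite{km}, put $S^{(e)}_{m,l}=S_{m,l}$ and $S^{(c)}_{m,l}=1$. The sum $\sum_l^{(\gamma)}$ runs over $l=0,\ldots,k$ if $\gamma=\varepsilon$, and over $l=k/2$ alone otherwise.

\begin{thm}[Krepski-Meinrenken]\label{th:fs}
For any level $k$ pre-quantization $\alpha$ of the space \eqref{eq:M}, there are signs $\varphi'(\gamma)$, with $\varphi'(\varepsilon)=1$, such that
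\begin{equation}\label{eq:fs}
\Q(M,\alpha)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\varphi'(\gamma)\,{\sum_l}^{(\gamma)}\ \frac{S^{(\gamma_1)}_{m_1,l}\cdots S^{(\gamma_s)}_{m_s,l}}{(S_{0,l})^{s+2h}}\ \ti\tau_l.
\end{equation}
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:formal}(ii) to \eqref{eq:factors}, and use Propositions \ref{prop:traces} and \ref{prop:double}. This expresses $\tr_\alpha(\gamma)$ as a sign $\varphi'(\gamma)$ times a product of the following factors:
\begin{itemize}
\item $\tau_{m_j}$ for each $j\le s$ with $\gamma_j=e$,
\item one $\chi$ for every two indices $j\le s$ with $\gamma_j=c$,
\item $\Q(\mathbf D(G))$ for each handle on which $\gamma$ is trivial, and $\chi$ for each other handle.
\end{itemize}
By \eqref{eq:S} and $\ti\tau_l\ti\tau_{l'}=\delta_{l,l'}\ti\tau_l$, this product is the inner sum in \eqref{eq:fs}. Now use \eqref{eq:fourier}.
\end{proof}

The signs are explicit, and agree with those of \cite{km}. They are multiplicative over the factors of \eqref{eq:factors}. A non-trivial component $\gamma$ contributes $\psi(\gamma)(-1)^{k\,\len(\gamma)/8}$ for $M_r$ with $r\ge3$, the sign $\nu$ for $M_2$, and $(-1)^{k/2}\varphi(\gamma)$ for a handle. Finally, (Q3) and $(\ti\tau_l)^G=S_{0,l}^2$ give the quantization of the components of the moduli space:
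\[ \Q(M\qu G)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\varphi'(\gamma)\,{\sum_l}^{(\gamma)}\ \frac{S^{(\gamma_1)}_{m_1,l}\cdots S^{(\gamma_s)}_{m_s,l}}{(S_{0,l})^{s+2h-2}}. \]

\begin{remark}
The proof identifies the summands of \eqref{eq:fs} one by one with the traces $\tr_\alpha(\gamma)$, in keeping with the way the formula was conjectured in \cite{fs}. As in \cite{km}, our statements are about indices, and we make no claim about spaces of conformal blocks.
\end{remark}

\end{document}
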